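\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\DB}{\underline{\Omega}}
\newcommand{\IO}{I\underline{\Omega}}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sH}{\mathscr H}
\newcommand{\sO}{\mathscr O}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}

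\begin{document}

\title{The Exact Range of the Derived Symplectic Symmetry, and a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tighe proved that the graded piece $\DB_X^{2n-1}$ of the Du Bois complex of a symplectic variety of dimension $2n$ is isomorphic to its Grothendieck dual. We determine, in terms of local intersection cohomology, all degrees in which this symmetry holds. In particular, $\D_X(\DB_X^{n+p})\cong\DB_X^{n+p}$ for $p\ge\min\{\frac12\dim X_{\mathrm{sing}},\,n-2\}$, and this bound is optimal. We also prove a converse. If a klt variety of dimension $d$ has the symmetry in a single degree other than $0$, $d/2$ and $d$, then locally it has a finite quasi-\'etale cover which is symplectic, or is the product of a symplectic variety and a line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a normal complex algebraic variety $X$ of dimension $d$, with regular locus $U$ and singular locus $\Sigma$. Hodge theory extends the bundles $\Omega_U^q$ across $\Sigma$ as the graded pieces $\DB_X^q$ of the Du Bois complex \cite{DB81}. Their behavior under the duality functor
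$$\D_X(-)=\mathbf R\mathscr Hom_{\sO_X}(-,\omega_X^\bullet)[-d]$$
is a sensitive test of the singularities. The complex $\D_X(\DB_X^q)$ restricts to $\Omega_U^{d-q}$, and asking that it agree with $\DB_X^{d-q}$ on all of $X$ leads to higher rational singularities and rational homology manifolds; see \cite{PP24}. This paper concerns a different question: \emph{when is $\DB_X^q$ its own dual?} For a germ with rational singularities and $q=0$ or $d$, this is the Gorenstein condition. In the intermediate degrees it turns out to be a question of symplectic geometry.

\subsection{Derived symmetries in all degrees}
Following Beauville \cite{Bea00}, $X$ is called \emph{symplectic} if $U$ carries a symplectic form $\sigma$ which extends to a regular $2$-form on a resolution. Write $d=2n$. For $p>\frac12\dim\Sigma$, Tighe \cite{Tig24} extends the isomorphism $\sigma^p:\Omega_U^{n-p}\to\Omega_U^{n+p}$ to a morphism
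\begin{equation}\label{eq:L}
L_\sigma^p:\D_X(\DB_X^{n+p})\to\DB_X^{n+p}.
\end{equation}
His main theorem \cite[Theorem 1.1]{Tig24} is that $L_\sigma^{n-1}$ is a quasi-isomorphism.

In the other degrees there is one obstruction, and it is topological. Let $IH_x^k$ be the $k$th local intersection cohomology group of $X$ at $x$, with rational coefficients. Put
$$s_i=\dim\{x\in X: IH_x^{2i}\ne0\},\qquad B(X)=\bigcup_{i\ge1}\{q\in\mathbb Z: i\le q\le i+s_i\},$$
where the empty set has dimension $-\infty$.

\begin{theorem}\label{thm:main}
Let $X$ be a symplectic variety of dimension $2n$, and let $0\le p\le n$. The following are equivalent.
\begin{enumerate}
\item The isomorphism $\sigma^p$ extends to a morphism $L_\sigma^p$ as in \eqref{eq:L}.
\item The complexes $\D_X(\DB_X^{n+p})$ and $\DB_X^{n+p}$ are locally isomorphic.
\item $n+p\notin B(X)$.
\end{enumerate}
When they hold, $L_\sigma^p$ is unique and is a quasi-isomorphism. They always hold for
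\begin{equation}\label{eq:range}
p\ge\min\left\{\tfrac12\dim\Sigma,\ n-2\right\}.
\end{equation}
For every $n$ and every possible value of $\dim\Sigma$, there is an $X$ for which they fail for all smaller $p$.
\end{theorem}

Thus Tighe's morphism is a quasi-isomorphism whenever it exists. The symmetry holds for $\DB_X^{2n-2}$ on every symplectic variety, and it holds for all $0\le p\le n$ if the singularities are isolated.

\subsection{A converse}
Our second result says that the symplectic hypothesis is essentially forced. Call a normal variety \emph{of symplectic type} if, locally in the \'etale topology, it has a finite quasi-\'etale cover isomorphic to $Y\times\A^k$ with $Y$ symplectic. Here quasi-\'etale means \'etale in codimension one, and one can always take $k\le1$.

\begin{theorem}\label{thm:converse}
Let $X$ be a klt variety of dimension $d$, and let $0<q<d$ with $2q\ne d$. If $\Omega_U^{d-q}\cong\Omega_U^q$, then $X$ is of symplectic type. Moreover,
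$$\D_X(\DB_X^q)\cong\DB_X^q\quad\Longleftrightarrow\quad \Omega_U^{d-q}\cong\Omega_U^q\ \text{ and }\ q\notin B(X).$$
\end{theorem}

The isomorphisms here are arbitrary: no skew-symmetry or closedness is assumed. For example, take a klt germ of even dimension $d\ge4$ whose regular locus has trivial local fundamental group. It is a symplectic singularity \emph{if and only if} $\DB_X^{d-1}$ is self-dual. The first assertion of Theorem \ref{thm:converse} is false in each of the degrees $0$, $d/2$, $d$, even when $\DB_X^q$ is self-dual (Example \ref{ex:odp}). We do not classify the non-symplectic varieties with self-dual $\DB_X^{d/2}$.

\subsection{Local vanishing}
As in \cite{Tig24}, the symmetry gives a vanishing theorem.

\begin{corollary}\label{cor:vanishing}
Let $X$ be a singular symplectic variety, and let $\pi:\widetilde X\to X$ be a log-resolution which is an isomorphism over $U$, with reduced exceptional divisor $E$. For $q\le\frac12\codim\Sigma$,
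$$R^j\pi_*\Omega_{\widetilde X}^q(\log E)=0\quad\text{for all } j>q.$$
\end{corollary}

Tighe obtained this for $q=1$, and for isolated singularities in the range $q<j<2n-q$.

\subsection{On the proofs}
We prove Theorem \ref{thm:main} by comparing $\DB_X^q$ with its analogue for the intersection Hodge module. This comparison is studied for general varieties in \cite{PSV24,PP24}. The auxiliary results on the intersection module are proved in \S\ref{sec:IC}. They start from a duality argument like that of \cite[\S3.1, \S6]{Tig24}, and they use the weight argument which Kaledin applied to fibers of symplectic resolutions \cite[Theorem 2.12]{Kal06}. Our support conditions come from the theory of perverse coherent sheaves \cite{AB10}. Xin \cite{Xin25} used that theory to study the symplectic symmetry of the intersection module when a symplectic resolution exists.

For Theorem \ref{thm:converse} we degenerate $X$ to a cone and show that the degeneration is formally trivial. Namikawa--Odaka \cite{NO25} and Xu--Zhuang \cite{XZ26} used this strategy to prove that symplectic singularities are conical. We rely on two results of the preprint \cite{XZ26}, stated in Theorem \ref{thm:XZ}; they are not used for Theorem \ref{thm:main}. Since we are given neither a differential form nor a Poisson bracket, we degenerate a reductive $G$-structure instead, and we prove its rigidity directly. The use of positivity to kill the invariants of a $G$-structure is familiar from the work of Hwang--Mok \cite{HM97}.

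\section{Preliminaries}

\subsection{Notation}
Varieties are irreducible and algebraic over $\C$. The letters $d$, $U$, $\Sigma$ keep their meaning from the introduction. We write $\sH^j$ for cohomology sheaves and $T$ for tangent bundles.

\subsection{The Du Bois complex and Hodge modules}\label{ss:hodge}
For $K\in D^b\mathrm{MHM}(X)$, set
$$\DB^q(K)=\gr^F_{-q}\mathrm{DR}(K)[q]\in D^b_{\mathrm{coh}}(X).$$
Then $\DB^q(\Q_X^H)=\DB_X^q$ by \cite{Sai00}. Let $I_X=\mathrm{IC}_X[-d]$ be the shifted intersection Hodge module, so that $IH_x^k=H^k(i_x^*I_X)$, and put $\IO_X^q=\DB^q(I_X)$. The natural map $\Q_X^H\to I_X$ induces
$$\gamma_q:\DB_X^q\to\IO_X^q.$$
We use the following standard consequences of Saito's theory \cite{Sai88,Sai90}; see also \cite{KS21,PP24}.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The functor $\DB^q$ is triangulated and commutes with proper direct images and \'etale pull-backs. One has $\DB^q(K(-i)[-2i])=\DB^{q-i}(K)[-i]$. K\"ahler forms act on $\bigoplus_q\sH^j\DB^q(K)$ by wedge product, functorially in $K$.
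\item\label{H2} $\D_X(\IO_X^q)\cong\IO_X^{d-q}$, and $\sH^j\IO_X^q=0$ unless $j,q\ge0$ and $j+q\le d$.
\item\label{H3} If $f:X'\to X$ is projective, surjective and generically finite, then $I_X$ is a direct summand of $f_*I_{X'}$.
\item\label{H4} $\IO^q_{Y\times\A^k}\cong\bigoplus_a\IO_Y^a\boxtimes\Omega_{\A^k}^{q-a}$.
\item\label{H5} The mixed Hodge structure $IH_x^k$ has weights $\le k$. It vanishes for $k\ge d$ if $d>0$.
\end{enumerate}
The stalk at $x$ of the filtered analytic de Rham complex of $I_X$ gives a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{q,j}=(\sH^j\IO_X^q)^{\mathrm{an}}_x\ \Rightarrow\ IH_x^{q+j}\otimes\C.
\end{equation}

\subsection{Symplectic varieties}
Symplectic singularities are rational \cite[Proposition 1.3]{Bea00}. Conversely, a variety with rational singularities and a symplectic form on its regular locus is symplectic \cite[Corollary 1.8]{KS21}.

We will twice use \emph{Zariski's lemma} in the following form. Suppose that $t_1,\dots,t_s$ vanish at $x$, and that there are vector fields $u_1,\dots,u_s$ with $\det(u_a(t_b))(x)\ne0$. Then $(X,x)$ is \'etale locally isomorphic to $(Y\times\A^s,(x,0))$, where $Y=\{t_1=\dots=t_s=0\}$. This is \cite[Theorem 30.1]{Mat86} combined with \cite[Corollary 2.6]{Art69}.

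\begin{lemma}\label{lem:slice}
Outside a finite set, a symplectic variety is \'etale locally isomorphic to $Y\times\A^s$ with $Y$ symplectic and $s>0$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.3]{Kal06}, $X$ has a finite stratification by smooth Poisson subvarieties on which the bracket is non-degenerate. Let $x$ lie on a stratum of dimension $s>0$. Choose functions $t_1,\dots,t_s$ restricting to coordinates on the stratum centered at $x$. The matrix $(\{t_a,t_b\})$ is invertible near $x$, so Zariski's lemma applies to the Hamiltonian fields of the $t_a$. Near $x$, the slice $Y$ has rational singularities, and the invertibility of this matrix shows that $\sigma$ is non-degenerate on $Y_{\mathrm{reg}}$.
\end{proof}

\subsection{Balanced complexes}

\begin{definition}
A complex $K\in D^b_{\mathrm{coh}}(X)$ is \emph{balanced} if both $K$ and $\D_X(K)$ satisfy
\begin{equation}\label{eq:S}
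\codim\Supp\sH^j\ge2j+2\quad\text{for all }j>0.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:ext}
If $X$ is normal and $K,K'$ are balanced, then $\Hom(K,K')\to\Hom(K|_U,K'|_U)$ is bijective. In particular, a morphism $K\to K'$ which is an isomorphism on $U$ is an isomorphism.
\end{lemma}

\begin{proof}
We have $\mathbf R\mathscr Hom(K,K')=\D_X(M)$ with $M=K\otimes^{\mathbf L}\D_X(K')$. Let $z\in\Sigma$ be a scheme point, of codimension $c\ge2$ in $X$. By \eqref{eq:S}, both factors of $M_z$ lie in degrees $\le(c-2)/2$, so $M_z$ lies in degrees $\le c-2$. By local duality, $H^i_z(\D_X(M)_z)$ is the Matlis dual of $H^{c-i}(M_z)$, so it vanishes for $i\le1$. Since this holds for every $z\in\Sigma$, we get $\mathbb H^i_\Sigma(X,\D_X(M))=0$ for $i\le1$, as required.
\end{proof}

\section{Vanishing for the Intersection Hodge Module}\label{sec:IC}

\begin{proposition}\label{prop:IC}
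If $X$ is of symplectic type, then every $\IO_X^q$ is balanced, and $\sH^j\IO_X^q=0$ for $j>q$.
\end{proposition}

\begin{proof}
By \ref{H2}, the first claim amounts to \eqref{eq:S} for all the $\IO_X^q$. Both claims are \'etale local. They pass to products with affine space by \ref{H4}, and they descend along finite covers by \ref{H3}. So we may assume that $X$ is affine and symplectic of dimension $2n>0$. By induction on $n$ and Lemma \ref{lem:slice}, the proposition holds on $X^\circ=X\setminus Z$ for a finite set $Z$.

\medskip\noindent\textbf{Step 1}. We show that
\begin{equation}\label{eq:gap}
\sH^j\IO_X^q=0\quad\text{for }q<j<2n-q.
\end{equation}
Let $q<n$. Take a projective resolution $\pi:\widetilde X\to X$ which is an isomorphism over $U$, and let $\widetilde\sigma$ be the extension of $\sigma$. By \ref{H3} we have a morphism
$$\IO_X^q\to\mathbf R\pi_*\Omega^q_{\widetilde X}\xrightarrow{\widetilde\sigma^{n-q}}\mathbf R\pi_*\Omega_{\widetilde X}^{2n-q}\to\IO_X^{2n-q}.$$
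It is an isomorphism on $U$, hence on $X^\circ$ by Lemma \ref{lem:ext}. Local duality and \ref{H2} give $\mathbb H^j_Z(X,\IO_X^q)=0$ for $j<2n-q$. For these $j$, the composition
$$\mathbb H^j(X,\IO_X^q)\to\mathbb H^j(X^\circ,\IO_X^q)\xrightarrow{\sim}\mathbb H^j(X^\circ,\IO_X^{2n-q})$$
is therefore injective. It factors through $\mathbb H^j(X,\IO_X^{2n-q})$, which vanishes for $j>q$ by \ref{H2}, as $X$ is affine. This proves \eqref{eq:gap}.

\medskip\noindent\textbf{Step 2}. Let $q\le n$, and consider the term $E_1^{q,2n-q}$ of \eqref{eq:ss}. The differentials leaving it land in total degree $2n+1$, so they vanish by \ref{H2}. Those arriving come from positions $(q',2n-1-q')$ with $q'\le n-1$, so they vanish by \eqref{eq:gap}. Thus $E_1^{q,2n-q}$ is a subquotient of $IH_x^{2n}\otimes\C=0$.

Together with \eqref{eq:gap} and \ref{H2}, this shows that $\sH^j\IO_X^q=0$ whenever $j>q$ or $j\ge n$. The vanishing for $j\ge n$ gives \eqref{eq:S} at the points of $Z$.
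\end{proof}

\begin{lemma}\label{lem:tate}
Let $X$ be of symplectic type and $x\in X$. Then $IH_x^k=0$ for odd $k$, the Hodge structure $IH_x^{2i}$ is of type $(i,i)$, and $I_X\to i_{x*}i_x^*I_X$ induces a surjection $(\sH^i\IO_X^i)_x\to IH_x^{2i}\otimes\C$. In particular, $s_i\le d-2i-2$ for $i\ge1$.
\end{lemma}

\begin{proof}
The morphism $I_X\to i_{x*}i_x^*I_X$ maps \eqref{eq:ss} to the degenerate spectral sequence with $E_1^{q,j}=\gr_F^q(IH_x^{q+j}\otimes\C)$, and it is the identity on abutments. So the filtration $F'$ induced by \eqref{eq:ss} is contained in the Hodge filtration $F$. Since $E_1^{q,j}=0$ for $j>q$ in \eqref{eq:ss}, we have
$$F'^{\lceil k/2\rceil}=F^{\lceil k/2\rceil}=IH_x^k\otimes\C.$$
Every Hodge type $(a,b)$ of $IH_x^k$ therefore has $a\ge k/2$. By conjugation $b\ge k/2$, and $a+b\le k$ by \ref{H5}. Hence $a=b=k/2$. For $k=2i$, the displayed equality shows that $E_\infty^{i,i}$, and hence $E_1^{i,i}$, surjects onto $IH_x^{2i}\otimes\C$. The bound on $s_i$ now follows from \eqref{eq:S}.
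\end{proof}

\section{Self-Duality of the Du Bois Complex}

\subsection{Comparison with the intersection complex}

\begin{proposition}\label{prop:compare}
Let $X$ be of symplectic type. If $q\notin B(X)$, then $\gamma_q$ is a quasi-isomorphism. If $1\le i\le q\le i+s_i$, then $\sH^i(\gamma_q)$ is not surjective.
\end{proposition}

\begin{proof}
Fix a projective resolution $\pi$. Stratify $X$ by smooth connected subvarieties $j_S:S\hookrightarrow X$ on which the cohomology sheaves of $I_X$ and $\mathbf R\pi_*\mathbb Z$ are locally constant. By Lemma \ref{lem:tate}, the truncations of $j_S^*I_X$ have graded pieces $\mathbb V_{S,i}(-i)[-2i]$, where $\mathbb V_{S,i}$ is a polarizable variation of Hodge structure of type $(0,0)$. Its local system is a summand of $R^{2i}\pi_*\Q|_S$. The monodromy thus preserves a lattice and a definite form, so it is finite.

\medskip\noindent\textbf{Step 1}. Since $X$ is normal, $IH_x^0=\Q$ for all $x$. The cone of $\Q_X^H\to I_X$ is therefore an iterated extension of the objects $j_{S!}\mathbb V_{S,i}(-i)[-2i]$ with $i\ge1$.

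Each $\mathbb V_{S,i}$ is a summand of $f_*\Q_{S'}^H$ for a possibly disconnected finite \'etale cover $f:S'\to S$. Extend $S'\to X$ to a proper map $g:\overline S{}'\to X$, with $\overline S{}'$ smooth and with simple normal crossing boundary $\Delta$. Then $\DB^q(j_{S!}\mathbb V_{S,i}(-i)[-2i])$ is a summand of
$$\mathbf Rg_*\Omega^{q-i}_{\overline S{}'}(\log\Delta)(-\Delta)[-i],$$
which vanishes unless $i\le q\le i+\dim S$. As $\dim S\le s_i$ whenever $\mathbb V_{S,i}\neq0$, the first claim follows.

\medskip\noindent\textbf{Step 2}. Now let $1\le i\le q\le i+s_i$. Choose a stratum $S$ of dimension $s_i$ with $\mathbb V_{S,i}\ne0$, and shrink $X$ so that $S$ is closed. The truncations of $j_S^*I_X$ filter $\DB^q(j_S^*I_X)$ with pieces $\mathbb V_{S,l}\otimes\Omega_S^{q-l}[-l]$, in increasing order of $l$. These pieces are therefore its shifted cohomology sheaves, and restriction to $S$ gives a map
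$$\rho_q:\sH^i\IO_X^q\to\mathbb V_{S,i}\otimes\Omega_S^{q-i}$$
with nonzero target. The map $\rho_i$ is surjective by Lemma \ref{lem:tate} and Nakayama's lemma. Wedging with K\"ahler $(q-i)$-forms shows that $\rho_q$ is surjective too. On the other hand, $\rho_q\circ\sH^i(\gamma_q)$ factors through $\sH^i\DB^q_S$, which is zero because $S$ is smooth and $i>0$. Hence $\sH^i(\gamma_q)$ is not surjective.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $X$ be of symplectic type, let $0\le q\le d$, and let $\ell:\Omega_U^{d-q}\to\Omega_U^q$ be an isomorphism. The following are equivalent.
\begin{enumerate}
\item $\ell$ extends to a morphism $\D_X(\DB_X^q)\to\DB_X^q$.
\item $\D_X(\DB_X^q)$ and $\DB_X^q$ are locally isomorphic.
\item $q\notin B(X)$.
\end{enumerate}
In this case the extension of $\ell$ is unique and is a quasi-isomorphism.
\end{theorem}

\begin{proof}
If (3) holds, then $\DB_X^q\cong\IO_X^q$ is balanced by Propositions \ref{prop:compare} and \ref{prop:IC}, and so is its dual. Lemma \ref{lem:ext} gives (1), (2) and the last assertion.

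If (1) or (2) holds, then locally there is a morphism $L:\D_X(\DB_X^q)\to\DB_X^q$ which is an isomorphism on $U$. The composition
$$\D_X(\IO_X^q)\xrightarrow{\D_X(\gamma_q)}\D_X(\DB_X^q)\xrightarrow{L}\DB_X^q\xrightarrow{\gamma_q}\IO_X^q$$
is an isomorphism by Lemma \ref{lem:ext}. So $\gamma_q$ is surjective on all cohomology sheaves, and Proposition \ref{prop:compare} gives (3).
\end{proof}

On a symplectic variety this also settles the degrees $q<n$, by taking for $\ell$ the inverse of $\sigma^{n-q}$.

\subsection{Proof of Main Theorem: the range}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence, and the assertion about $L_\sigma^p$, are Theorem \ref{thm:criterion} for $\ell=\sigma^p$. If $X$ is smooth then $B(X)$ is empty. Otherwise write $\codim\Sigma=2c$; the codimension is even by \cite[Theorem 2.3]{Kal06}. For $i\ge1$ we have $s_i\le 2n-2c$, and $s_i\le2n-2i-2$ by Lemma \ref{lem:tate}. The second bound gives $i+s_i\le2n-3$, and the average of the two gives $i+s_i\le2n-c-1$. Thus $n+p\notin B(X)$ if $p\ge n-2$ or $p\ge n-c=\frac12\dim\Sigma$. This proves \eqref{eq:range}. Its optimality is shown by the next example.
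\end{proof}

\begin{example}
Let $Y_c$ be the closure of the minimal nilpotent orbit of $\mathfrak{sl}_{c+1}$. It is an isolated symplectic singularity of dimension $2c$, resolved by the semismall map $T^*\mathbb P^c\to Y_c$ contracting the zero section. By the decomposition theorem, its local intersection cohomology at the vertex is $\Q$ in the degrees $0,2,\dots,2c-2$, and zero otherwise.

For $2\le c\le n$, the variety $X=Y_c\times\A^{2n-2c}$ has $\codim\Sigma=2c$, and $s_i=2n-2c$ for $1\le i\le c-1$. Hence $B(X)=\{1,\dots,2n-c-1\}$. For $n\ge3$, the variety $X=Y_1\times Y_2\times\A^{2n-6}$ has $\codim\Sigma=2$ and $B(X)=\{1,\dots,2n-3\}$. For $n\le2$, every $p\ge0$ satisfies \eqref{eq:range}.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:vanishing}]
Let $q\le c=\frac12\codim\Sigma$. Since $2n-q>\dim\Sigma$, we have
$$\DB_X^{2n-q}\cong\mathbf R\pi_*\Omega_{\widetilde X}^{2n-q}(\log E)(-E).$$
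The dual of this complex is $\mathbf R\pi_*\Omega^q_{\widetilde X}(\log E)$. As $2n-q\notin B(X)$, the dual is also $\IO_X^q$. Now apply Proposition \ref{prop:IC}.
\end{proof}

\section{Self-Duality Forces a Symplectic Structure}

The second assertion of Theorem \ref{thm:converse} follows from the first and Theorem \ref{thm:criterion}. The first is local. So in this section $(X,x)$ is an affine klt germ with $\Omega_U^{d-q}\cong\Omega_U^q$, where $0<q<d$ and $2q\ne d$. We are free to replace it by \'etale neighborhoods and finite quasi-\'etale covers. Passing to the index one cover, we assume $\omega_X\cong\sO_X$. Then $\bigwedge^qT_U$ is isomorphic to its dual. We may also assume $q<d/2$.

\subsection{Reduction of the structure group}
Put $V=\C^d$. A \emph{tensor of type $(a,b)$} is a section of $(\Omega^1)^{\otimes a}\otimes T^{\otimes b}$. For a reductive group $G\subset\mathrm{GL}(V)$, a \emph{$G$-structure} is a reduction of the frame bundle to $G$. The quotient $\mathrm{GL}(V)/G$ is affine, so it is the closed orbit of a finite tuple of tensors on $V$. We fix such a tuple. A $G$-structure is then the same as a tuple of tensor fields which, in local frames, takes values in this orbit.

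\begin{lemma}\label{lem:luna}
After replacing $X$ as above, $U$ has a $G$-structure for a connected reductive group $G\subset\mathrm{SL}(V)$ such that $\bigwedge^qV$ is a self-dual $G$-module.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the affine variety of isomorphisms $\bigwedge^qV\to\bigwedge^qV^*$. The self-duality of $\bigwedge^qT_U$ gives an $\mathrm{SL}(V)$-equivariant map from the bundle of unimodular frames of $U$ to $\mathcal B$. The induced map $U\to\mathcal B/\!\!/\mathrm{SL}(V)$ extends to $X$ by normality. Let $G$ be the stabilizer of a point in the closed orbit lying over the image of $x$. It is reductive by Matsushima's criterion, and $\bigwedge^qV$ is a self-dual $G$-module.

By Luna's slice theorem \cite{Lun73}, after base change to an \'etale neighborhood of the image of $x$, the variety $\mathcal B$ maps equivariantly to $\mathrm{SL}(V)/G$. Over the corresponding \'etale neighborhood of $x$ we obtain a $G$-structure $P$. Finally, $P/G^0\to U$ is finite \'etale, and $P$ reduces to $G^0$ on this cover.
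\end{proof}

The first prolongation $\g^{(1)}$ of the Lie algebra $\g$ of $G$ is the space of symmetric bilinear maps $\varphi:V\times V\to V$ such that $\varphi(v,-)\in\g$ for all $v$. We use the following consequence of the classification of Cartan and Kobayashi--Nagano \cite{KN65}: \emph{an irreducible complex Lie subalgebra of $\mathfrak{sl}(M)$ with nonzero first prolongation is $\mathfrak{sl}(M)$ or $\mathfrak{sp}(M)$.}

\begin{lemma}\label{lem:linear}
There are a $G$-invariant decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_l$ and symplectic forms on $V_1,\dots,V_l$ such that $G'=\prod_{i\ge1}\mathrm{Sp}(V_i)$ is a normal subgroup of $G$ and $\g^{(1)}\subset V^*\otimes\g'$.
\end{lemma}

\begin{proof}
Decompose $V=\bigoplus M_j$ into irreducible modules. Let $\g_j\subset\mathfrak{sl}(M_j)$ be the ideal of elements of $\g$ which kill the other summands. If $\varphi\in\g^{(1)}$, then $\varphi(M_j,M_{j'})\subset M_j\cap M_{j'}=0$ for $j\ne j'$. Thus $\g^{(1)}=\bigoplus\g_j^{(1)}$.

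Suppose that $\g_j^{(1)}\ne0$. As a $\g_j$-module, $M_j$ is a sum of copies of one irreducible module. If there were several copies, the same argument would show that, for $v$ in one copy, $\varphi(v,-)\in\g_j$ kills another copy and so vanishes. Hence $M_j$ is irreducible under $\g_j$, and $\g_j$ is $\mathfrak{sp}(M_j)$ or $\mathfrak{sl}(M_j)$.

It remains to exclude $\g_j=\mathfrak{sl}(M_j)$ with $m=\dim M_j\ge3$. Put $a=\min\{q,\lfloor(m-1)/2\rfloor\}\ge1$. The $\g_j$-module $\bigwedge^aM_j$ and its dual $\bigwedge^{m-a}M_j$ occur in $\bigwedge^qV$ with multiplicities
$$\binom{d-m}{q-a}\quad\text{and}\quad\binom{d-m}{q-m+a}.$$
The first is nonzero, since $q\le\lfloor(d-1)/2\rfloor$ gives $0\le q-a\le d-m$. They can thus be equal only if the lower entries agree or add up to $d-m$, that is, if $2a=m$ or $2q=d$. Neither holds, which contradicts self-duality.

Now take for $V_1,\dots,V_l$ the $M_j$ with $\g_j^{(1)}\ne0$, and for $V_0$ the sum of the others.
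\end{proof}

Skew-symmetrization $V^*\otimes\g\to\bigwedge^2V^*\otimes V$ has kernel $\g^{(1)}$. Fix a $G$-invariant complement to its image. We call a connection on a $G$-structure $P$ \emph{adapted} if its torsion lies in this complement. Adapted connections exist locally, and any two differ by a section of the bundle associated with $\g^{(1)}$. They therefore have the same torsion, and by Lemma \ref{lem:linear} they induce the same connection $\nabla$ on the $G/G'$-bundle $P/G'$.

In this way $P$ determines two global tensors. One is the torsion, of type $(2,1)$. The other is the curvature of $\nabla$, which we regard as a tensor of type $(3,1)$ through an invariant splitting $\g/\g'\subset\g$. The construction applies equally to relative $G$-structures on smooth families.

\subsection{Degeneration to a cone}
Write $X=\Spec R$. We recall some facts from \cite[\S2, \S5]{XZ26}. A Koll\'ar component $D$ over $x$ is the exceptional divisor of a plt blow-up of $x$; adjunction makes it a log Fano pair $(D,\Delta_D)$. Let $A(D)$ be its log discrepancy. Let $\delta_D>0$ be the minimum of $1$ and the stability threshold of $(D,\Delta_D)$.

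The graded ring $R_0$ of $R$ for the valuation $\mathrm{ord}_D$ is finitely generated. The cone $X_0=\Spec R_0$ is klt, and $\omega_{X_0}$ is trivial because $\omega_X$ is. We write $U_0$ for its regular locus. The quotient of the punctured cone by $\Gm$ is the orbifold $(D,\Delta_D)$. The sheaf of reflexive $1$-forms on $X_0$ descends to a sheaf $\mathscr E_D$ of rank $d$ on this orbifold, the \emph{canonical extension} of the orbifold cotangent sheaf. We compute slopes with respect to $\sO(1)$, normalized by $\mu(\sO(1))=1$. Then $\mu(\mathscr E_D)=-A(D)/d$.

\begin{theorem}[Xu--Zhuang, Guenancia \cite{XZ26}]\label{thm:XZ}\leavevmode
\begin{enumerate}
\item Every Koll\'ar component satisfies $\mu_{\max}(\mathscr E_D)\le-\delta_DA(D)/d$.
\item Write the minimizer of the normalized volume of $(X,x)$ as a monomial valuation $v_\alpha$ on a log-resolution, with weights $\alpha\in\mathbb R_{>0}^r$ linearly independent over $\Q$. There are rational vectors $\alpha_k\to\alpha$ and Koll\'ar components $D_k$ such that $v_{\alpha_k}$ is a multiple of $\mathrm{ord}_{D_k}$ and $\delta_{D_k}\to1$.
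\end{enumerate}
\end{theorem}

These are the two ingredients in the proof of \cite[Theorem 1.6]{XZ26}. The first is established in \S5 of that paper, using Guenancia's appendix, and the second in \S2.

Given $D$, let $\mathfrak a_k=\{f\in R:d\cdot\mathrm{ord}_D(f)\ge k\}$; the factor $d$ only serves to clear denominators. Put
$$\mathcal R=\bigoplus_{k\in\mathbb Z}\mathfrak a_kt^{-k},\qquad\deg t=-1.$$
Then $\mathcal X=\Spec\mathcal R$ is flat over the $t$-line, it equals $X\times\Gm$ over $t\ne0$, and its central fiber is $X_0$, with the grading multiplied by $d$.

\begin{proposition}\label{prop:degenerate}
One can choose $D$ so that the following hold.
\begin{enumerate}
\item Every nonzero homogeneous tensor on $U_0$ of type $(2,1)$, of type $(3,1)$, or of type $(a,0)$ with $a>0$, has positive weight.
\item The smooth locus of $\mathcal X\to\A^1$ carries a relative $G$-structure. Its restriction $P_0$ to $U_0$ is preserved by $\Gm$ up to constant rescaling of frames.
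\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1}. In this step weights refer to the grading by $\mathrm{ord}_D$. The Harder--Narasimhan slopes of $\mathscr E_D$, counted with multiplicity, add up to $-A(D)$. Theorem \ref{thm:XZ}(1) therefore gives $\mu_{\max}(\mathscr E_D^*)\le(d-(d-1)\delta_D)A(D)/d$. A tensor on $U_0$ of type $(a,b)$ and weight $w$ is a section of the reflexive hull of $\mathscr E_D^{\otimes a}\otimes(\mathscr E_D^*)^{\otimes b}(w)$. In characteristic zero $\mu_{\max}$ is additive on tensor products. So if the tensor is nonzero, then
\begin{equation}\label{eq:weight}
w\ge\bigl(a\delta_D-b(d-(d-1)\delta_D)\bigr)\frac{A(D)}d.
\end{equation}
This proves (1) for $D=D_k$ with $k\gg0$.

\medskip\noindent\textbf{Step 2}. Let $\tau\ne0$ be a tensor of type $(a,b)$ on $U$. For $\beta$ near $\alpha$, let $v_\beta(\tau)$ be the least value of $v_\beta$ on the coefficients of $\tau$ in a logarithmic frame at the center of $v_\alpha$. Toroidal blow-ups preserve logarithmic frames. So if $v_\beta=c\cdot\mathrm{ord}_D$, then $w=v_\beta(\tau)/c$ is the order of $\tau$ along $D$ in a frame $dy/y,dz_2,\dots,dz_d$, where $y,z_2,\dots,z_d$ are coordinates at a general point of $D=\{y=0\}$.

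The functions $y/t^d,z_2,\dots,z_d$ are relative coordinates on $\mathcal X$ at the generic point of $X_0$. Hence the relative tensor $t^{-dw}\tau$ is regular on the smooth locus of $\mathcal X\to\A^1$. It restricts to a nonzero tensor on $U_0$, of weight $w$ for the grading by $\mathrm{ord}_D$.

Applying \eqref{eq:weight} to $D_k$ and letting $k\to\infty$, we find that
$$h(\beta)=v_\beta(\tau)-(a-b)A(v_\beta)/d$$
satisfies $h(\alpha)\ge0$. The function $h$ is continuous and rationally piecewise linear. Since the entries of $\alpha$ are independent over $\Q$, it is a rational linear form near $\alpha$, and this form is either zero or positive at $\alpha$. In both cases $h(\alpha_k)\ge0$ for $k\gg0$. For $D=D_k$, this says that $t^{-(a-b)A(D)}\tau$ is regular on the smooth locus of $\mathcal X\to\A^1$. Note that $A(D)$ is an integer, as $\omega_X$ is trivial.

\medskip\noindent\textbf{Step 3}. Apply Step 2 to the finitely many tensors defining the $G$-structure. Multiplying each of them by $t^{-(a-b)A(D)}$ amounts to acting by a scalar in $\mathrm{GL}(V)$. So for $t\ne0$ the rescaled tuple takes values in the orbit $\mathrm{GL}(V)/G$. The orbit is closed, so this remains true at $t=0$. The limiting tensors are homogeneous of weights $(a-b)A(D)$ for the grading of $\mathcal R$, which proves (2).
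\end{proof}

We fix such a $D$. From now on weights refer to the grading of $\mathcal R$, and $\xi$ is the corresponding Euler vector field on $X_0$.

\subsection{The structure of the cone}\label{ss:cone}
Since $X_0$ is a klt cone, $\pi_1(U_0)$ is finite by Braun's theorem \cite{Bra21}. Let $U_1\to U_0$ be the universal cover, and let $X_1$ be the normalization of $X_0$ in $U_1$. Then $X_1$ is a klt cone, on which a finite cover of $\Gm$ acts. We allow rational weights on $X_1$.

\begin{proposition}\label{prop:cone}
The pull-back of $P_0/G'$ to $U_1$ has an algebraic $\nabla$-flat section. At its vertex, $X_1$ is \'etale locally isomorphic to $Y\times\A^k$, with $Y$ symplectic and $k=\dim V_0$.
\end{proposition}

\begin{proof}
Constant rescaling of frames does not change the adapted connections. So the torsion of $P_0$ and the curvature of $\nabla$ have weight zero, and they vanish by Proposition \ref{prop:degenerate}(1). Hence $P_0/G'$ has a holomorphic flat section over $U_1$. This section is algebraic. Indeed, the flat sections of any associated vector bundle are spanned by homogeneous ones, and a homogeneous holomorphic section of a graded reflexive sheaf on a cone is algebraic.

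The flat section reduces $P_0$ to a $G'$-structure on $U_1$. This gives a splitting $T_{U_1}=T_0\oplus\dots\oplus T_l$, together with:
\begin{itemize}
\item $1$-forms $\theta_1,\dots,\theta_k$ which form a basis of $T_0^*$ and vanish on the other summands;
\item for $i\ge1$, a $2$-form $\sigma_i$ which is non-degenerate on $T_i$ and has kernel $\bigoplus_{j\ne i}T_j$.
\end{itemize}
All of these are parallel for the local adapted connections, which are torsion-free. So the forms are closed, and every sum of the $T_j$ is integrable.

Choose the $\theta_a$ homogeneous. As $U_1$ is simply connected, $\theta_a=dt_a$ for a holomorphic function $t_a$ on $X_1$ vanishing at the vertex. It is homogeneous, hence algebraic. Zariski's lemma applies to the $t_a$ and the dual basis of $T_0$. The slice $Y$ is klt, and $\sum\sigma_i$ restricts to a symplectic form on its regular locus. Thus $Y$ is symplectic.
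\end{proof}

Two flat sections differ by a constant element of $G/G'$, and $G$ preserves the form on $V_i$ up to scale. Hence $\sigma_i$ is homogeneous, of some weight $m_i$, and deck transformations multiply it by roots of unity. A tensor power of $\sigma_i$ descends to $U_0$, so Proposition \ref{prop:degenerate}(1) gives
\begin{equation}\label{eq:positive}
m_i>0.
\end{equation}

We next describe $H^1(U_1,\sO)$ in local terms. Let $Z=X_1\setminus U_1$, and take a general point of a codimension two component of $Z$. A klt variety has quotient singularities in codimension two \cite[Proposition 9.3]{GKKP11}, and $X_0$ is Gorenstein. So at the image of our point, $X_0$ is analytically $W/\Gamma$. Here $W=(\C^d,0)$, and $\Gamma\subset\mathrm{SL}_2$ is a nontrivial finite group acting on two of the coordinates, $y$ and $z$. Let $S=\{y=z=0\}$ be the fixed locus.

Since $W\setminus S$ is simply connected, $W\to X_0$ lifts to $X_1$ and identifies the germ of $X_1$ with the quotient of $W$ by a subgroup of $\Gamma$. We call $W$ a \emph{chart}. Pull-back to a chart maps $H^1(U_1,\sO)$ to the local cohomology module
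\begin{equation}\label{eq:H}
H_W=H^2_{(y,z)}(\sO_W)=\bigoplus_{a,b\ge1}\sO_S\,y^{-a}z^{-b}.
\end{equation}

\begin{lemma}\label{lem:charts}\leavevmode
\begin{enumerate}
\item A class in $H^1(U_1,\sO)$ which vanishes in every chart is zero.
\item A vector field on $W$ which is not tangent to $S$ at $0$ acts injectively on $H_W$.
\item The map $H^1(U_1,\sO)\to H^1(U_1,\Omega^1)$ induced by the exterior derivative is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^1(U_1,\sO)=H^2_Z(X_1,\sO)$. Since $X_1$ is Cohen--Macaulay, no nonzero element of this module is supported in codimension $\ge3$. Its localization at the center of a chart injects into $H_W$, because analytification is faithfully flat and the analytic local ring is a direct summand of $\sO_W$. This proves (1).

For (2), filter $H_W$ by pole order. The associated graded module is free of rank one over the domain $\sO_S[\partial_y,\partial_z]$, and the vector field acts on it by a nonzero linear form. Finally, (3) follows from (1) and from (2) applied to $\partial_y$.
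\end{proof}

\subsection{Rigidity}
Since $X_0$ is normal, its space of first-order deformations $\mathrm{Ext}^1(\Omega^1_{X_0},\sO_{X_0})$ embeds in $H^1(U_0,T)$. If $\kappa$ is the class of such a deformation, then every function on $X_0$ lifts to it. This means that
\begin{equation}\label{eq:functions}
df(\kappa)=0\ \text{ in }H^1(U_0,\sO)\quad\text{for all }f\in R_0.
\end{equation}

\begin{proposition}\label{prop:rigid}
Let $\kappa$ be a first-order deformation of $X_0$, homogeneous of weight $m>0$. If the tensors defining $P_0$ lift to relative tensors on the induced deformation $U_\kappa$ of $U_0$, then $\kappa=0$.
\end{proposition}

\begin{proof}
\textbf{Step 1}. We lift the forms $\theta_a$ and $\sigma_i$. The obstruction to lifting the $G$-structure $P_0$ to $U_\kappa$ lies in $H^1$ of the bundle associated with $\mathfrak{gl}(V)/\g$. It maps to the obstruction to lifting the tensors, under the inclusion of $\mathfrak{gl}(V)/\g$ as the tangent space of the orbit. This inclusion splits because $G$ is reductive. So $P_0$ lifts to a relative $G$-structure $P_\kappa$.

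Pull everything back to the corresponding deformation of $U_1$, with parameter $\epsilon$, and lift the flat section of $P_0/G'$ locally to $P_\kappa/G'$. In these trivializations, the transition functions have the form $1+\epsilon c_{\mu\nu}$ and the connection forms of $\nabla$ have the form $\epsilon\eta_\mu$, with $\eta_\nu-\eta_\mu=dc_{\mu\nu}$. By Lemma \ref{lem:charts}(3), the class of $(c_{\mu\nu})$ in $H^1(U_1,\sO)\otimes\g/\g'$ is zero. Thus the $G'$-structure lifts, and with it the forms $\theta_a$ and $\sigma_i$.

\medskip\noindent\textbf{Step 2}. We still write $\kappa$ for its image under the injection $H^1(U_0,T)\to H^1(U_1,T)$. The obstruction to lifting a closed form $\eta$ is the Lie derivative $d\iota_\kappa\eta$. By Step 1, $d\theta_a(\kappa)$ and $d\iota_\kappa\sigma_i$ therefore vanish as cohomology classes. Lemma \ref{lem:charts}(3) gives $\theta_a(\kappa)=0$, so the $T_0$-component of $\kappa$ is zero.

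Fix $i\ge1$. It remains to show that $\iota_\kappa\sigma_i\in H^1(U_1,\Omega^1)$ vanishes, since this class determines the $T_i$-component of $\kappa$. It is closed and has weight $m+m_i>0$. By Cartan's formula for $\xi$,
\begin{equation}\label{eq:phi}
\iota_\kappa\sigma_i=d\phi,\qquad\xi(\phi)=(m+m_i)\phi,\qquad\text{where }\phi=\frac{\iota_\xi\iota_\kappa\sigma_i}{m+m_i}\in H^1(U_1,\sO).
\end{equation}
We will show that $\phi=0$. Otherwise $\phi$ is nonzero in some chart $W$, by Lemma \ref{lem:charts}(1).

\medskip\noindent\textbf{Step 3}. The $G'$-structure on $W\setminus S$ extends to $W$ by Hartogs' theorem, since $\mathrm{GL}(V)/G'$ is affine. The complementary foliations $T_i$ and $\ker\sigma_i$ are $\Gamma$-invariant. They give an equivariant decomposition $W=W_1\times W_2$ in which $\sigma_i$ is pulled back from a symplectic form on $W_1$.

Let $\mathscr V$ be the $\sO_W$-module of vector fields which kill $\phi\in H_W$. By \eqref{eq:phi}, every vector field $u$ satisfies $u(\phi)=\sigma_i(\kappa,u)$. Hence $\mathscr V$ contains the fields tangent to $W_2$. It also contains the Hamiltonian field $h_f$ of each $\Gamma$-invariant function $f$ on $W_1$. Indeed, $f$ is a holomorphic function on $X_0$, so $df$ is an $\sO_W$-linear combination of differentials of elements of $R_0$. Then $h_f(\phi)=\pm df(\kappa)=0$ by \eqref{eq:functions}.

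By Lemma \ref{lem:charts}(2), all these fields are tangent to $S$ at $0$. Thus $\Gamma$ acts trivially on $W_2$. The tangent space of $W_1$ at $0$ is then $N\oplus M$, where $N$ is the two-dimensional representation of $\Gamma$ and $M$ is the space of invariants. The vectors $h_f(0)$ fill out the symplectic orthogonal $N^\perp$, and they lie in $M$. So $N^\perp=M$. Since $\Gamma\subset\mathrm{SL}(N)$, it preserves $\sigma_i$ at $0$. As it acts on $\sigma_i$ by constants, it preserves $\sigma_i$.

\medskip\noindent\textbf{Step 4}. By the equivariant Darboux theorem, we may identify $W_1$ with a neighborhood of $0$ in $N\oplus M$, so that $\Gamma$ is linear and $\sigma_i$ is constant. We take $y,z$ in \eqref{eq:H} to be linear coordinates on $N$.

Let $e$ be the Euler field of the vector space $N\oplus M$. The constant fields along $M$ are Hamiltonian fields of invariant functions, so $e-y\partial_y-z\partial_z\in\mathscr V$. The contraction of $\sigma_i$ with $\xi-\frac{m_i}2e$ is a closed $\Gamma$-invariant $1$-form which vanishes along $W_2$. It is therefore the differential of an invariant function on $W_1$, and so $\xi-\frac{m_i}2e\in\mathscr V$. Now \eqref{eq:phi} gives
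$$(m+m_i)\,\phi=\frac{m_i}2\,(y\partial_y+z\partial_z)\,\phi.$$
By \eqref{eq:H}, all eigenvalues of $y\partial_y+z\partial_z$ on $H_W$ are negative. This contradicts $m>0$ and \eqref{eq:positive}.
\end{proof}

\subsection{Proof of Main Theorem: the converse}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We construct compatible isomorphisms of graded $\C[t]$-algebras
$$\mathcal R/t^m\cong R_0[t]/t^m,\qquad m\ge1,$$
starting with the identity. Given the $m$th one, let $R_\kappa\subset\mathcal R/t^{m+1}$ be the preimage of $R_0\subset R_0[t]/t^m$. It is a first-order deformation of $R_0$ with parameter $\epsilon=t^m$. Since $\deg\epsilon=-m$, its class $\kappa$ has weight $m$. By flatness,
$$\mathcal R/t^{m+1}=R_\kappa\otimes_{\C[\epsilon]/\epsilon^2}\C[t]/t^{m+1}.$$
By Proposition \ref{prop:degenerate}(2), the tensors defining $P_0$ lift modulo $t^{m+1}$. Apply to these lifts the $\C[\epsilon]$-linear projection $\C[t]/t^{m+1}\to\C[\epsilon]/\epsilon^2$ which kills $t,\dots,t^{m-1}$. The results are lifts to $U_\kappa$, so $\kappa=0$ by Proposition \ref{prop:rigid}. Thus $R_\kappa\to R_0$ has a ring section. Its degree zero component is a graded ring section, and this gives the next isomorphism.

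Taking degree zero parts, we get compatible isomorphisms $R/\mathfrak a_m\cong R_0/(R_0)_{\ge m}$. By Izumi's theorem, the ideals $\mathfrak a_m$ define the $\mathfrak m_x$-adic topology. So $X$ at $x$ and $X_0$ at its vertex have isomorphic completions. They have a common \'etale neighborhood by \cite[Corollary 2.6]{Art69}. Proposition \ref{prop:cone} now shows that $X$ is of symplectic type near $x$.
\end{proof}

\begin{example}\label{ex:odp}
Let $X$ be the ordinary double point of even dimension $d\ge4$. It is Gorenstein and klt, so $\DB_X^0$ and $\DB_X^d$ are self-dual. Its link is the unit tangent bundle of the sphere $S^d$, which is a simply connected rational homology sphere. Hence $\Q_X^H=I_X$, and $\DB_X^{d/2}$ is self-dual by \ref{H2}. But $X$ has no nontrivial local quasi-\'etale covers. It is not symplectic, since it is a hypersurface whose singular locus has codimension at least $4$ \cite[Proposition 1.4]{Bea00}. So it is not of symplectic type, and none of the degrees $0$, $d/2$, $d$ can be allowed in Theorem \ref{thm:converse}.
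\end{example}

\end{document}
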